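\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Fifth-Root Bounds for Testing Abelian Groups\\ and General Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether a binary operation on a set of known size $n$ is an abelian group operation or is $\epsilon$-far, in Hamming distance, from every such operation. Bshouty recently solved this problem in time $\tilde O(\sqrt n+1/\epsilon)$. We give a tester that makes $O(n^{1/5}+1/\epsilon)$ queries and runs in time $\tilde O(n^{1/5}+1/\epsilon)$, and we prove that $\Omega(n^{1/5}+1/\epsilon)$ queries are necessary for infinitely many $n$. We also determine the query complexity at every individual $n$, up to a factor $O(\log^3 n)$.

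We then remove the commutativity hypothesis. The class of all groups can be tested in time $\tilde O(n^{1/5}+1/\epsilon)$, and the same lower bound applies. For constant $\epsilon$, the previous bounds for this class, due to Goldreich and Tauber, were $\tilde O(n)$ and $\Omega(\log n)$. The tester for all groups relies on published consequences of the classification of finite simple groups. The other results do not.
\end{abstract}

\section{Introduction}

Let $G$ be a set of size $n$, and suppose that we can query the entries of a table $*:G^2\to G$. The magma $(G,*)$ is \emph{$\epsilon$-far} from a class $\cG$ of groups if $*$ differs in at least $\epsilon n^2$ entries from every operation that makes $G$ a group in $\cG$. A \emph{tester} for $\cG$ must accept the members of $\cG$ and reject the magmas that are $\epsilon$-far from $\cG$, in each case with probability at least $2/3$. We work in the standard setting, called the \emph{fully specified model} (FS-model) in~\cite{B26a}, in which $n$ and the elements of $G$ are known. The notation $\tilde O$ hides powers of $\log n$.

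Erg\"un et al.~\cite{EKKRV} showed how to test groups in time $\tilde O(n^{3/2}/\epsilon)$. Goldreich and Tauber~\cite{GT} reduced the time to $\tilde O(n/\epsilon)$, both for groups and for abelian groups, and proved a lower bound of $\Omega(\log n)$ queries. For abelian groups, Bshouty~\cite{B26a} obtained the sublinear bound $\tilde O(\sqrt n+1/\epsilon)$. As far as we know, these are the best previous bounds. Friedl, Ivanyos and Santha~\cite{FIS} gave a polylogarithmic tester for abelian groups under the \emph{edit distance}, which allows elements to be inserted and deleted. That guarantee is weaker: a group with one element added is close to a group in edit distance, but is far from all groups in Hamming distance.

Our first result lowers the exponent in~\cite{B26a} from $1/2$ to $1/5$.

\begin{theorem}\label{thm:ab}
Abelian groups have a tester that makes $O(n^{1/5}+1/\epsilon)$ queries and runs in time $\tilde O(n^{1/5}+1/\epsilon)$.
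\end{theorem}

The same exponent is attainable without commutativity.

\begin{theorem}\label{thm:all}
The class of all groups has a tester that makes $\tilde O(n^{1/5})+O(1/\epsilon)$ queries and runs in time $\tilde O(n^{1/5}+1/\epsilon)$.
\end{theorem}

Polynomial lower bounds were known for certain subclasses of abelian groups~\cite{LY,B26a}. Their proofs compare two abelian groups of the same order, so they do not apply to the two classes above. We show that Theorem~\ref{thm:ab} has optimal query complexity, and that Theorem~\ref{thm:all} is optimal up to logarithmic factors.

\begin{theorem}\label{thm:lb}
For infinitely many $n$ and all $n^{-2}\le\epsilon\le 1/10$, every tester for abelian groups, and every tester for all groups, makes $\Omega(n^{1/5}+1/\epsilon)$ queries.
\end{theorem}

Such a lower bound cannot hold for all $n$, because the complexity depends on the arithmetic of $n$. Write $n_p$ for the largest power of the prime $p$ that divides $n$, and define
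\[
\tau(n)=\max_{m\ge 1,\ m\ne n}\ \min\left\{\frac{n}{|n-m|},\ \min_{p:\ n_p\ne m_p}\sqrt{\min(n_p,m_p)}\right\}.
\]

\begin{theorem}\label{thm:each}
For every $n\ge2$ and $n^{-2}\le \epsilon\le 1/10$, the query complexity of testing abelian groups is $\Omega(\tau(n)+1/\epsilon)$ and $O(\tau(n)\log^3n+1/\epsilon)$.
\end{theorem}

In particular, $\mathrm{poly}(\log n)+O(1/\epsilon)$ queries suffice for prime powers, for squarefree $n$, and for a set of integers of density one (Lemma~\ref{lem:tau}).

For subclasses of abelian groups, \cite{B26a} gives an upper bound of $\tilde O(\sqrt n+1/\epsilon)$ queries and a subclass that requires $\Omega(n^{1/4})$. Bshouty~\cite{B26b} later showed that the isomorphism type of a table that is \emph{promised} to be an abelian group of order $n$ can be found in time $\tilde O(n^{1/4})$. Combining his algorithm with our tester closes this gap.

\begin{theorem}\label{thm:sub}
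Let $\cG$ be an isomorphism-closed class of abelian groups, and suppose that membership in $\cG$ can be decided from a cyclic decomposition in time $T_\cG$. Then $\cG$ has a tester that makes $\tilde O(n^{1/4})+O(1/\epsilon)$ queries and runs in time $T_\cG+\tilde O(n^{1/4}+1/\epsilon)$.
\end{theorem}

Our testers use only random elements, products of elements already seen, and the number $n$. They therefore also work in the \emph{partially specified model} (PS-model) of~\cite{B26a}, once $n$ is supplied. The main theorem of~\cite{B26a} is stated for unknown $n$ as well. Its tester, however, compares a computed group order with $|G|$, and Theorem~\ref{thm:ps} below shows that no sublinear tester exists when $|G|$ is unknown. That theorem should thus be read with $|G|$ given.

Section~\ref{sec:tech} outlines the proofs, and Section~\ref{sec:pre} collects preliminary results. Section~\ref{sec:red} reduces testing to a problem about black-box groups. Sections~\ref{sec:ab}, \ref{sec:all} and~\ref{sec:sub} solve that problem for abelian groups, for all groups and for subclasses. The lower bounds are in Section~\ref{sec:lb}.

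\section{Our Technique}\label{sec:tech}

The tester of~\cite{B26a} learns an explicit copy of the group, from which a basis can be computed. Finding a basis requires $\Omega(\sqrt n)$ queries~\cite{B26b}, so our testers do not learn the group.

We first check associativity and cancellation on random inputs, with $x^{n-1}$ serving as the inverse of $x$. With $O(\log n+1/\delta)$ queries, this certifies that the table agrees, up to an $O(\delta)$ fraction, with a group $H$ of order $m=(1\pm O(\delta))n$. We can then run any black-box algorithm on $H$ for about $1/\delta$ steps. It remains to decide whether $m=n$.

Suppose that we have a budget of about $T$ queries. We may then assume $|m-n|<n/T$. Counting collisions in a Sylow $p$-subgroup determines $m_p$, unless $m_p>T^2$. If $m\ne n$, these two nearby numbers differ at two or more primes. If neither difference is detected, then
\[
T^4\le\gcd(m,n)\le |m-n|<n/T,
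\]
which is impossible for $T=n^{1/5}$. The argument is tight for $n=p^2q^3$ and $m=p^3q^2$, where $p$ and $q$ are primes at bounded distance.

In a nonabelian group, Sylow subgroups are harder to reach. We remove the nonabelian composition factors one at a time, and construct Sylow subgroups of the solvable group that remains. Removing a simple factor $S$ means finding generators for a kernel, and we may miss part of that kernel. We show that this happens only when $|S|>T^2$, and that it then affects only one prime. Such a factor contributes $T^2$ to $\gcd(m,n)$, just as a large Sylow subgroup does, so the displayed inequality still holds.

\section{Groups and Preliminary Results}\label{sec:pre}

All groups are finite, and logarithms are to base $2$. In the upper bounds we assume that $n$ exceeds a suitable constant, since otherwise the whole table can be read. We also assume that $n$ has been factored. This takes no queries and randomized time $n^{o(1)}$~\cite{Dixon}.

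\subsection{Nearby Integers}

\begin{lemma}\label{lem:tau}
If $0<|m-n|<n/2$, then there are primes $p,q$ with $m_p<n_p$ and $m_q>n_q$. Moreover,
\[
1\le\tau(n)\le\max(2,n^{1/5}).
\]
If $n$ is squarefree or a prime power, then $\tau(n)\le2$. The integers with $\tau(n)\le\log n$ have density one.
\end{lemma}
\begin{proof}
The first claim holds because neither of $m,n$ divides the other. Taking $m=n+1$ gives $\tau(n)\ge1$. Suppose that $\tau=\tau(n)>2$ is attained at $m$, and take $p,q$ as in the first claim. Then $m_p,n_q\ge\tau^2$, so $\tau^4\le\gcd(m,n)\le|m-n|\le n/\tau$. Also $p^2q$ divides $n$, and $n_p>\tau^2$. The last claim follows because $\sum_p\sum_{a\ge2}p^{-a}$ converges.
\end{proof}

\subsection{Black-Box Algorithms}

A \emph{black-box algorithm} on a group $H$ has two \emph{operations}: drawing a uniform element of $H$, and multiplying two elements that it already holds. It sees only which of its elements are equal. It can test whether $y=1$ by comparing $y^2$ with $y$.

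For $T\ge1$, say that two numbers \emph{$T$-agree} if they are equal or both exceed $T^2$.

\begin{lemma}\label{lem:size}
Let $P$ be a $p$-subgroup from which we can sample uniformly, let $b\ge1$ be a power of $p$, and put $t=\min(T,\sqrt b)$. With probability at least $9/10$, we can decide whether $|P|$ and $b$ $T$-agree, using $O(\sqrt t)$ samples, $O(t)$ multiplications and time $\tilde O(t)$.
\end{lemma}
\begin{proof}
We first decide whether $|P|\le B$, where $B$ is a power of $p$. The alternative is $|P|\ge2B$. Draw independent $u_i,v_i,u'_i,v'_i\in P$ for $i\le k=\lceil CB^{1/4}\rceil$. Let $X$ count the quadruples $(i,j,i',j')$ with $u_iv_j=u'_{i'}v'_{j'}$. We compute $X$ with $2k^2$ multiplications and sorting.

Each equation has a unique solution in any one of its variables. Of two distinct equations, each has a variable that the other lacks. The equations are therefore pairwise independent events of probability $1/|P|$, and $\mathrm{Var}(X)\le\EE X=k^4/|P|$. By Chebyshev's inequality, comparing $X$ with $3k^4/(4B)$ errs with probability at most $1/20$ when the constant $C$ is large.

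If $b\le T^2$, apply this with $B=b$ and, when $b>1$, with $B=b/p$. Otherwise apply it with the largest power $B\le T^2$ of $p$.
\end{proof}

\section{From Testing to Verifying the Order}\label{sec:red}

Let $\cG$ be an isomorphism-closed class of groups. A \emph{$Q$-verifier} for $\cG$ is a black-box algorithm that is given $n$ and makes at most $Q$ operations. On every group $H$ with $\bigl||H|-n\bigr|\le n/Q$, it must decide, with probability at least $9/10$, whether both $H\in\cG$ and $|H|=n$ hold. Note that a $Q$-verifier is also a $Q'$-verifier for every $Q'\ge Q$. This section proves the following.

\begin{theorem}\label{thm:red}
A $Q$-verifier for $\cG$ yields a tester for $\cG$ that makes $O(Q+\log n+1/\epsilon)$ queries. Its running time is that of the verifier plus $\tilde O(Q+1/\epsilon)$.
\end{theorem}

\subsection{Approximate Group Tables}

Call $(G,*)$ \emph{$\delta$-good} if there is a map $\iota:G\to G$ such that, for independent uniform $x,y,z\in G$,
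\begin{align}
\Pr[(x*y)*z\ne x*(y*z)]&\le\delta,\label{eq:A}\\
\Pr[\iota(x)*(x*y)\ne y\ \text{ or }\ (y*x)*\iota(x)\ne y]&\le\delta.\label{eq:C}
\end{align}

Levi proved that an almost associative Latin square is close to a group of nearly the same size; see~\cite[Section~1]{GL}. We need a version with approximate cancellation and a linear error bound. The proof forms a group from clusters of almost automorphisms, an idea also used by Kun and Thom~\cite{KT}.

\begin{lemma}\label{lem:stab}
Let $0<\delta\le10^{-5}$, and let $(G,*)$ be $\delta$-good. Then there are a group $H$, a set $D\subseteq G$ and an injection $\phi:D\to H$ such that
\begin{enumerate}
\item $(1-O(\delta))n\le|D|\le|H|\le(1+O(\delta))n$;
\item all but $O(\delta n^2)$ pairs $(x,y)\in G^2$ satisfy $x,y,x*y\in D$ and $\phi(x*y)=\phi(x)\phi(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $y\mapsto x*y$ is injective on $\{y:\iota(x)*(x*y)=y\}$. Extend this restriction to a permutation $P_x$ of $G$, and put $x\circ y=P_x(y)$. The operations $\circ$ and $*$ differ on at most a $\delta$ fraction of the pairs. Each of $(x,y)$, $(y,z)$, $(x\circ y,z)$ and $(x,y\circ z)$ is uniform in $G^2$, so
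\begin{equation}\label{eq:circ}
\Pr[(x\circ y)\circ z\ne x\circ(y\circ z)]\le5\delta,\qquad
\Pr[(x\circ z)*\iota(z)\ne x]\le2\delta.
\end{equation}

Let $d$ be the normalized Hamming distance on the permutations of $G$. It is invariant under composition on either side. Define
\[
\Delta(f)=\Pr_{y,z}[f(y\circ z)\ne f(y)\circ z]=\EE_y\,d(fP_y,P_{f(y)}).
\]
Then $\Delta(fg)\le\Delta(f)+\Delta(g)$, $\Delta(f^{-1})=\Delta(f)$ and $\EE_x\Delta(P_x)\le5\delta$. The pair $(y,y\circ z)$ is uniform. Hence, if $f$ fixes an $\alpha$ fraction of the points, then
\[
\Delta(f)\ge\Pr[f(y)=y,\ f(y\circ z)\ne y\circ z]=\alpha(1-\alpha).
\]
Applying this to $g^{-1}f$ gives $d(f,g)(1-d(f,g))\le\Delta(f)+\Delta(g)$. Thus two members of $\cF=\{f:\Delta(f)\le1/100\}$ at distance less than $1/2$ are at distance at most $1/40$. It follows that $d(f,g)<1/2$ is an equivalence relation on $\cF$. Let $H$ be its set of classes.

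\medskip\noindent\textbf{The group law.}
Call $f$ \emph{sharp} if $\Delta(f)\le100\delta$. Given $f\in\cF$, Markov's inequality provides a $y$ with
\[
\Delta(P_y)\le50\delta,\qquad \Delta(P_{f(y)})\le50\delta,\qquad d(fP_y,P_{f(y)})<1/4.
\]
Then $P_{f(y)}P_y^{-1}$ is sharp and equivalent to $f$. So every class has a sharp member.

For sharp $f,g$ define $[f][g]=[fg]$. Products of at most three sharp permutations lie in $\cF$. Replacing a factor by an equivalent one moves the product by at most $1/40$. The operation is therefore well defined, and both bracketings of $[f][g][h]$ equal $[fgh]$. The identity permutation is sharp, and so is the inverse of a sharp permutation. Hence $H$ is a group. Passing to sharp representatives also shows that
\begin{equation}\label{eq:mult}
f,g,h\in\cF\ \text{ and }\ d(fg,h)\le1/4\quad\Longrightarrow\quad[f][g]=[h].
\end{equation}

\noindent\textbf{The size of $H$.}
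Choose a sharp $f$ in each class. At least $(1-400\delta)n$ elements $y$ satisfy $d(f,P_{f(y)}P_y^{-1})<1/4$. A pair $(y,f(y))$ with this property arises from only one class, by the triangle inequality. Therefore $|H|(1-400\delta)n\le n^2$.

\medskip\noindent\textbf{The injection.}
Let $D$ consist of the $x$ with $P_x\in\cF$ and $\Pr_z[(x\circ z)*\iota(z)\ne x]\le1/4$, and put $\phi(x)=[P_x]$. By~\eqref{eq:circ}, $|D|\ge(1-508\delta)n$. Suppose $\phi(x)=\phi(x')$. Since $1/4+1/40+1/4<1$, some $z$ satisfies
\[
x=(x\circ z)*\iota(z)=(x'\circ z)*\iota(z)=x'.
\]
Thus $\phi$ is injective. Finally, all but an $O(\delta)$ fraction of the pairs satisfy $x,y,x\circ y\in D$, $x\circ y=x*y$ and $d(P_xP_y,P_{x\circ y})\le1/4$. Item~2 follows from~\eqref{eq:mult}.
\end{proof}

\subsection{The Tester}

The tester is Algorithm~\ref{alg:test}, where $c>0$ is a small absolute constant. Step~\ref{st:inv} is Montgomery's simultaneous inversion~\cite{Mont}. Step~\ref{st:sim} is a random self-reduction in the spirit of~\cite{BLR}.

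\begin{algorithm}[H]
\caption{Tester for $\cG$ from a $Q$-verifier}\label{alg:test}
\begin{algorithmic}[1]
\STATE Put $\delta=c\min(\epsilon,1/Q)$ and $k=\lceil3/\delta\rceil$.
\STATE\label{st:as} Check associativity on $k$ random triples. Reject if a check fails.
\STATE\label{st:inv} Draw $x_1,\dots,x_k\in G$. Put $v_1=x_1$ and $v_i=v_{i-1}*x_i$. Compute $w_k=v_k^{n-1}$ by repeated squaring. For $i=k,\dots,2$ put $w_{i-1}=x_i*w_i$ and $u_i=w_i*v_{i-1}$. Put $u_1=w_1$.
\STATE\label{st:can} Draw $y_1,\dots,y_k\in G$. Reject unless $u_i*(x_i*y_i)=y_i=(y_i*x_i)*u_i$ for all $i$.
\STATE\label{st:sim} Draw $r,s\in G$ once. Run the verifier, within its bounds on operations and time, with uniform elements of $G$ as samples and with the multiplication $x\odot y=(x*r)*(s*y)$.
\STATE Accept if and only if the verifier accepts.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Correctness and Complexity}

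\noindent\textbf{Completeness:}
Let $(G,*)\in\cG$. Then $w_i=v_i^{-1}$ and $u_i=x_i^{-1}$, so steps~\ref{st:as}--\ref{st:can} pass. The map $h\mapsto(r*s)^{-1}*h$ is an isomorphism from $(G,*)$ to $(G,\odot)$. The verifier therefore accepts with probability at least $9/10$.

\medskip\noindent\textbf{Soundness:}
Let $(G,*)$ be $\epsilon$-far from $\cG$. For each $x$, choose $\iota(x)$ to minimize the probability, over $y$, of the event in~\eqref{eq:C}. Call this minimum $\beta(x)$. The $u_i$ do not depend on the $y_i$, so step~\ref{st:can} passes with probability at most $\EE\prod_i(1-\beta(x_i))=(1-\EE\beta)^k$. Hence a magma that is not $\delta$-good reaches step~\ref{st:sim} with probability at most $(1-\delta)^k<1/10$.

Now suppose that $(G,*)$ is $\delta$-good. Take $H,D,\phi$ from Lemma~\ref{lem:stab}, and let $\psi=\phi^{-1}$. For small $c$ we have $\bigl||H|-n\bigr|\le n/Q$. If $H\in\cG$ and $|H|=n$, then extending $\phi$ to a bijection puts $(G,*)$ within distance $O(\delta)<\epsilon$ of $\cG$, a contradiction. So the verifier rejects $H$ with probability at least $9/10$. We show that step~\ref{st:sim} reproduces a run on $H$.

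Call $(g,h)\in H^2$ \emph{regular} if $g,h,gh\in\phi(D)$ and $\psi(g)*\psi(h)=\psi(gh)$. A uniform pair is regular with probability $1-O(\delta)$. A uniform element of $G$ can be coupled with a uniform $h\in H$ so that it equals $\psi(h)$ with probability $1-O(\delta)$. Thus, except with probability $O(Q\delta)$, we have $r=\psi(\rho)$, $s=\psi(\sigma)$, and the samples are $\psi(ah_1),\psi(ah_2),\dots$. Here $\rho,\sigma,h_1,h_2,\dots$ are independent and uniform in $H$, and $a=(\rho\sigma)^{-1}$.

Consider the run of the verifier on $H$ with samples $h_1,h_2,\dots$. It is independent of $(\rho,\sigma)$. For each product $gh$ that it computes, each of the pairs
\[
(ag,\rho),\qquad(\sigma,ah),\qquad(ag\rho,\sigma ah)=(ag\rho,\rho^{-1}h)
\]
is uniform in $H^2$. If all three are regular, then $\psi(ag)\odot\psi(ah)=\psi(agh)$. By a union bound and induction, except with probability $O(Q\delta)\le1/10$, step~\ref{st:sim} performs this same run, with $\psi(ah)$ representing $h$. The tester therefore rejects with probability at least $4/5$.

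\medskip\noindent\textbf{Complexity:}
Steps~\ref{st:as}--\ref{st:can} make $O(k+\log n)$ queries, and step~\ref{st:sim} makes at most $3Q$. This proves Theorem~\ref{thm:red}.

\section{A Tester for Abelian Groups}\label{sec:ab}

We prove Theorem~\ref{thm:ab} and the upper bound in Theorem~\ref{thm:each} by giving a verifier. Fix $T\ge\tau(n)$. List the prime divisors $p_1,p_2,\dots$ of $n$ in decreasing order of $n_{p_i}$, so that $n_{p_i}\le n^{1/i}$.

\begin{algorithm}[H]
\caption{Verifier for abelian groups}\label{alg:ab}
\begin{algorithmic}[1]
\STATE\label{st:comm} For $O(1)$ random pairs $x,y\in H$, check that $xy=yx$ and $x^n=1$.
\STATE\label{st:syl} For each $p=p_i$, check that $|H|_p$ and $n_p$ $T$-agree. Use the majority of $O(i)$ runs of Lemma~\ref{lem:size}, with samples $x^{n/n_p}$ for random $x\in H$.
\STATE Accept if and only if all checks pass.
\end{algorithmic}
\end{algorithm}

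Let $Q>T$ bound the number of operations, and write $m=|H|$. If $H$ is abelian of exponent dividing $n$, then $x^{n/n_p}$ is uniform in its Sylow $p$-subgroup. In that case, with suitable constants, step~\ref{st:syl} errs with probability at most $\sum_i2^{-i}/10\le1/10$.

\medskip\noindent\textbf{Completeness:}
If $H$ is abelian and $m=n$, then every condition being checked is true.

\medskip\noindent\textbf{Soundness:}
In a nonabelian group, at least half of the elements are noncentral, and each of them commutes with at most half of the group. In an abelian group whose exponent does not divide $n$, the solutions of $x^n=1$ form a proper subgroup. Step~\ref{st:comm} rejects both kinds of group with probability at least $9/10$.

Otherwise, every prime divisor of $m$ divides $n$. Suppose that $0<|m-n|\le n/Q$ and that all the conditions in step~\ref{st:syl} are true. Then $n/|n-m|>T$, and $\min(n_p,m_p)>T^2$ whenever $n_p\ne m_p$. This gives $\tau(n)>T$, a contradiction.

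\medskip\noindent\textbf{Complexity:}
With $t_i=\min(T,n^{1/(2i)})$, the number of operations is
\[
O\Bigl(\log n+\sum_{i\le\log n}i\,\bigl(t_i+\sqrt{t_i}\,\log n\bigr)\Bigr).
\]
For $T=\tau(n)$ this is $O(\tau(n)\log^3n)$. By Lemma~\ref{lem:tau} we may also take $T=n^{1/5}$. Since $t_i\le n^{1/6}$ for $i\ge3$, the bound is then $O(n^{1/5})$, and the time is $\tilde O(n^{1/5})$. Theorem~\ref{thm:red} now gives both upper bounds.

\section{A Tester for All Groups}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. Put $T=n^{1/5}$, and let $H$ be a black-box group of order $m\le2n$. We call a procedure \emph{efficient} if it runs in time $\mathrm{poly}(\log n)$. Each randomized subroutine is amplified to error $O(n^{-2})$. There are $\tilde O(T)$ calls in all, so we ignore these errors.

Whenever we need the inverse or the order of an element $x$, we first check that $x^n=1$. If the check fails, then $m\ne n$, and we correctly reject. Otherwise $x^{-1}=x^{n-1}$, and the factorization of $n$ gives $\ord(x)$ efficiently. It also gives the order of $x$ modulo any normal subgroup with an efficient membership test. We may therefore assume that inverses and orders are available.

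\subsection{Known Results}

Subgroups are given by generators. One can efficiently sample from a subgroup, within total variation distance $n^{-2}$ of uniform~\cite{Babai}. In particular, generating sets can be kept of size $O(\log n)$. One can also efficiently compute normal closures, the derived series and the lower central series, and hence test solvability~\cite{BCFLS}. This gives a membership test for the solvable radical $\Rad(K)$ of a subgroup $K$, since $x\in K$ lies in $\Rad(K)$ exactly when its normal closure in $K$ is solvable.

We use the classification of finite simple groups, together with the following results.

\begin{lemma}\label{lem:known}
Let $S$ be a nonabelian simple group. The following hold, with absolute implied constants.
\begin{enumerate}
\item\label{k:out} $\Out(S)$ is solvable and has order $O(\log|S|)$.
\item\label{k:reg} For every prime $\ell$, an $\Omega(1/\log|S|)$ fraction of the elements of $S$ have order prime to $\ell$ \cite{BPS}.
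\item\label{k:inv} If $S$ is of Lie type, then it has $\Omega(|S|^{1/2})$ involutions \cite{LS1,LS2}.
\item\label{k:cross} If $S$ is of Lie type in characteristic $p$ and is a section of $\GL_d(\ell)$ for a prime $\ell\ne p$, then $\log|S|=O(\log^2d)$ \cite{FT,LaS}.
\item\label{k:name} Suppose that $|S|\le2n$ and that $S$ is given by generators, with oracles for the group operations, the identity test and element orders. An efficient Monte Carlo algorithm finds $|S|$, decides whether $S$ is of Lie type, and if so finds its characteristic \cite{BLNPS,LO,BKPS}.
\end{enumerate}
\end{lemma}

Item~\ref{k:out} is a standard consequence of the classification. For item~\ref{k:cross}, apply the Feit--Tits theorem to a minimal subgroup of $\GL_d(\ell)$ that maps onto $S$. Either $S\le\mathrm{Sp}_{2k}(2)$ with $2^k\le d$, or $S$ has a nontrivial projective representation of degree at most $d$ in characteristic $\ell$, and the Landazuri--Seitz bounds apply. For item~\ref{k:name}, groups of bounded order are enumerated, and alternating groups are recognized by~\cite{BLNPS}. For the remaining groups, \cite{LO} finds the characteristic and~\cite{BKPS} then determines the order. The characteristic is unique once $|S|$ exceeds an absolute constant.

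\subsection{Powers that Fall into a Kernel}

Let $N$ be a normal subgroup of $E$, and let $o(x)$ be the order of $xN$ in $E/N$. Call $x\in E$ a \emph{witness} if $x^{o(x)}\ne1$, and let $\mu(E,N)$ be the fraction of witnesses. Taking such powers is a familiar way to find elements of $N$; see~\cite{BB,BS}. We need the following estimate.

\begin{lemma}\label{lem:power}
Let $N\ne1$, and let $S=E/N$ be nonabelian simple. Then at least one of the following holds.
\begin{enumerate}
\item $\mu(E,N)=\Omega(|E|^{-1/6})$.
\item $S$ is of Lie type in characteristic $p$, $N$ is a $p$-group, and $\mu(E,N)=\Omega(|S|^{-1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nonidentity elements of $N$ are witnesses, so $\mu\ge1/(2|S|)$. We may therefore assume that $|S|>|E|^{1/6}$ and that $|S|$ exceeds a large constant. Then $S$ is alternating or of Lie type. In the latter case, let $p$ be its characteristic.

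Choose a chief factor $W=A/B$ of $E$ with $A\le N$, as follows. If $S$ is of Lie type and $N$ is not a $p$-group, choose $W$ not to be a $p$-group. Otherwise choose $A=N$. Preimages of witnesses in a quotient are witnesses, so we may pass to $E/B$ and assume $B=1$. Put $C=C_E(W)$.

We make two observations. If $W$ is abelian and $o=o(x)$, then for $w\in W$,
\begin{equation}\label{eq:norm}
(xw)^o=x^o\,\nu_x(w),\qquad\text{where }\ \nu_x=1+x+\dots+x^{o-1}\in\mathrm{End}(W).
\end{equation}
So if $\nu_x\ne0$, at least half of the coset $xW$ consists of witnesses. If instead $W=U^d$ with $U$ nonabelian simple, then $E/CW$ embeds in $\Out(U)\wr\Sym(d)$, whose base group is solvable.

\medskip\noindent\textbf{Case I.} $C\not\le N$.

Then $CN=E$. If $C=E$, then $W$ is central of prime order $\ell$, and $\nu_x\ne0$ whenever $\ell\nmid o(x)$. If $C\ne E$, then $E/(C\cap N)\cong S\times Y$, where $Y=N/(C\cap N)\ne1$. Fix $1\ne y\in Y$ and a prime $\ell$ dividing $\ord(y)$. Then $(s,y)$ is a witness whenever $\ell\nmid\ord(s)$. In both situations, Lemma~\ref{lem:known}(\ref{k:reg}) gives $\mu=\Omega(1/\log|S|)$, which implies the first alternative.

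\medskip\noindent\textbf{Case II.} $C\le N$ and $S$ is of Lie type.

Here $S$ is a quotient of $E/CW$. Suppose that $W$ is not a $p$-group. Then $S$ is a section of $\GL_d(\ell)$ for some prime $\ell\ne p$ and some $d\le\log|E|$. For abelian $W$ this is immediate. For $W=U^d$, the group $S$ is a section of $\Sym(d)$, and we use permutation matrices. Lemma~\ref{lem:known}(\ref{k:cross}) now gives $\log|S|=O((\log\log|E|)^2)$. This contradicts $|S|>|E|^{1/6}$ when $|S|$ is large.

So $W$ is a $p$-group. By the choice of $W$, the original $N$ was a $p$-group, and now $N=W=C$. Thus $S$ acts faithfully on $W$. An involution $s\in S$ is not central, so it does not act as $-1$. That is, $1+s\ne0$ on $W$. By~\eqref{eq:norm} and Lemma~\ref{lem:known}(\ref{k:inv}), the second alternative holds.

\medskip\noindent\textbf{Case III.} $C\le N$ and $S=A_k$.

Here $N=W$. Choose $r\in\{7,11\}$, with $r\nmid|W|$ if $W$ is abelian. Let $X\cong\ZZ_r^2$ be a subgroup of $A_k$ that has $\lfloor k/r^2\rfloor$ regular orbits and fixes the other points. For $1\ne s\in X$ and large $k$,
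\[
|C_S(s)|\le r^{k/r}\,\lfloor k/r\rfloor!\,(r^2)!\le|S|^{1/6}.
\]
Conjugates of witnesses are witnesses. It is therefore enough to find $1\ne s\in X$ such that at least half of the preimages of $s$ are witnesses, since then $\mu\ge1/(2|C_S(s)|)$.

Suppose that $W$ is abelian. For $Y\le X$ put $\nu_Y=\sum_{y\in Y}y\in\mathrm{End}(W)$. Summing over the $r+1$ subgroups of order $r$ gives $\sum_Y\nu_Y=r+\nu_X$. If all these $\nu_Y$ vanished, then so would their multiple $\nu_X$, and $r$ would annihilate $W$. Hence some $\nu_Y\ne0$, and by~\eqref{eq:norm} a generator of $Y$ is as required.

Suppose that $W=U^d$. Then $C=1$, so $S$ permutes the $d$ factors faithfully. Any $1\ne s\in X$ has an $r$-cycle on the factors. Fix a preimage $x$ of $s$ and a factor on this cycle, and let $w\in W$ be uniform. In that factor, the coordinate of $(xw)^r=x^rw^{x^{r-1}}\cdots w^xw$ is a constant times a product of $r$ independent uniform elements of $U$. So $xw$ is a witness with probability at least $1-1/|U|$.
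\end{proof}

\subsection{Removing a Simple Factor}

The next lemma follows the approach of Babai and Beals~\cite{BB} and Babai, Beals and Seress~\cite{BBS}. The descent by commutators and the test by orders in a coset are known tools from that line of work. Lemma~\ref{lem:power} is what controls the part of the kernel that may be missed.

\begin{lemma}\label{lem:peel}
Given a nonsolvable $K\le H$, we can compute in time $\tilde O(T)$ a proper subgroup $K_0<K$, an integer $j$, and possibly a prime $p$, with the following properties. If no prime is returned, then $[K:K_0]=j$. If $p$ is returned, then $j>T^2$ and $[K:K_0]=jp^a$ for some integer $a\ge0$.
\end{lemma}
\begin{proof}
Bars denote images in $\bar K=K/\Rad(K)$, where we have an efficient identity test. Every subnormal subgroup of $\bar K$ has trivial solvable radical.

\medskip\noindent\textbf{Finding a simple subnormal subgroup.}
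Start with $L=K$. We keep $\bar L$ nontrivial and subnormal in $\bar K$. One round proceeds as follows. Replace $L$ by the last term of its derived series. Draw $O(n^{1/6}\log n)$ random elements $x\in\bar L$, and list the powers $x^{\ord(x)/\ell}$ for all primes $\ell\mid\ord(x)$. If $\bar L$ is not simple, then a maximal normal subgroup $M$ is nonsolvable, and $\bar L/M$ is nonabelian simple. By Lemma~\ref{lem:power}, some sample is a witness for $(\bar L,M)$, so some listed element lies in $M$.

Take any $1\ne a\in\bar L$, and process the listed elements $b$ in turn. Compute the normal closure $B$ of $b$ in $\bar L$. If some generator $g$ of $B$ does not commute with $a$, replace $a$ by $[a,g]\in B$. Otherwise keep $a$, which then lies in the proper normal subgroup $C_{\bar L}(B)$. Once $a$ lies in a proper normal subgroup, it stays there. This happens at the latest when we process an element of $M$. End the round by replacing $L$ with the normal closure in $L$ of a preimage of $a$.

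A round shrinks $\bar L$ unless it is already simple. After $\lceil\log 2n\rceil$ rounds, $S=\bar L$ is a nonabelian simple subnormal subgroup of $\bar K$. Apply Lemma~\ref{lem:known}(\ref{k:name}) to it.

\medskip\noindent\textbf{Making $S$ a quotient.}
Let $E$ consist of the $x\in K$ that normalize $S$ and induce an inner automorphism on it. Distinct conjugates of $S$ commute and generate their direct product. So there are $O(\log n)$ of them, and $[K:E]=O(\log^2n)$ by Lemma~\ref{lem:known}(\ref{k:out}).

Membership in $E$ can be tested efficiently. First, $x$ normalizes $S$ exactly when $S^x$ does not commute with $S$. For such an $x$, draw $\mathrm{poly}(\log n)$ random $y\in L$, and take the gcd of the orders of the automorphisms of $S$ induced by the elements $xy$. If $x$ is not inner, all these orders are multiples of its order in $\Out(S)$. If $x$ is inner, they are the orders of random elements of $S$. The gcd is then $1$, by Lemma~\ref{lem:known}(\ref{k:reg}) applied to each prime dividing the first order.

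Testing $\mathrm{poly}(\log n)$ random elements of $K$ now determines the integer $[K:E]$ exactly and provides generators for $E$. Since $L\le E$, conjugation maps $E$ onto $\mathrm{Inn}(S)\cong S$. The kernel $N$ has an efficient membership test, namely commuting with the generators of $S$. Put $j=[K:E]\,|S|=[K:N]$. Return a prime $p$ exactly when $S$ is of Lie type in characteristic $p$ and $|S|>T^2$.

\medskip\noindent\textbf{Generating the kernel.}
Draw $\lceil\log2n\rceil$ batches of $O(T\log n)$ random elements $x\in E$. Let $K_0\le N$ be the normal closure in $E$ of all the powers $x^{o(x)}$. We add these powers one at a time, keeping the generating set short, so the time is $\tilde O(T)$.

Let $N_0$ be the normal closure at the start of a batch. Call $N_0$ \emph{final} if $N_0=N$, or if a prime $p$ is returned and $N/N_0$ is a $p$-group. If $N_0$ is not final, then Lemma~\ref{lem:power} gives $\mu(E/N_0,N/N_0)=\Omega(1/T)$, and the batch at least doubles $|N_0|$. A final subgroup remains final when it grows. Hence $K_0$ is final, as required.
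\end{proof}

\subsection{Sylow Subgroups of Solvable Groups}

The following construction uses the classical averaging argument for coprime actions. Quotient groups appear only in its analysis, so no membership tests are needed.

\begin{lemma}\label{lem:sylow}
Given a solvable $K\le H$ and a prime $p$, we can efficiently find generators for a Sylow $p$-subgroup of $K$.
\end{lemma}
\begin{proof}
Let $K^{(i)}$ be the derived series. Starting from $P_0=1$, we construct subgroups $P_i$ whose image in $K/K^{(i)}$ is a Sylow $p$-subgroup. Given $P_i$, put $J=\langle P_i,K^{(i)}\rangle$, and let bars denote images modulo $K^{(i+1)}$. The $p'$-part $A$ of $K^{(i)}/K^{(i+1)}$ is an abelian normal subgroup of $\bar J$, and $P=\bar J/A$ is a $p$-group of order $|\bar K|_p$.

We will shrink $J$, keeping it surjective onto $P$ and replacing $A$ by $A\cap\bar J$, until $P$ acts trivially on $A$. At that point $\bar J\cong A\times P$, and the $p$-parts of the generators of $J$ generate a suitable $P_{i+1}$.

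Write $\gamma_t$ for the terms of the lower central series. We work in stages $t=\lceil\log2n\rceil,\dots,1$. At the start of stage $t$, the group $\gamma_{t+1}(P)$ acts trivially on $A$. This holds initially because $\gamma_{t+1}(P)=1$. In one round of the stage, let $z$ be the $p$-part of a random element of $\gamma_t(J)$, and let $e=\ord(z)$. For each generator $g$ of $J$, we compute an element $u$ as follows.

Put $y=g^{-1}zg$ and $c_k=y^{-k}z^k$. The image of $y^{-1}z$ in $P$ lies in $\gamma_{t+1}(P)$. Its image in $\bar J$ therefore lies in $C_{\bar J}(A)=A\times O_p(\bar J)$, where $O_p$ denotes the largest normal $p$-subgroup. So in $\tilde J=\bar J/O_p(\bar J)$, which contains a copy of $A$, all the $c_k$ lie in $A$. In $\tilde J$, the products $\sigma_k=c_0\cdots c_{k-1}$ satisfy
\[
\sigma_1=1,\qquad\sigma_{k+1}=\sigma_kc_k,\qquad\sigma_{2k}=\sigma_k\,c_k^k\,z^{-k}\sigma_kz^k,
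\]
because $c_{k+l}=c_kz^{-k}c_lz^k$. Evaluating these recurrences in $J$, along the binary expansion of $e$, efficiently gives an element $\sigma\in J$ that maps to $\sigma_e$. Let $u=\sigma^f$, where $f\equiv0$ modulo the $p$-part of $\ord(\sigma)$ and $ef\equiv1$ modulo its $p'$-part. Then $u$ is a $p'$-element, so $\bar u\in A$. Also $u^e=\sigma_e$ in $\tilde J$.

In $\tilde J$, the map $a\mapsto y^{-1}az=c_1z^{-1}az$ on $A$ shifts $c_0,\dots,c_{e-1}$ cyclically. Hence
\[
(y^{-1}uz)^e=c_1^e\,z^{-1}\sigma_ez=\sigma_e=u^e.
\]
Taking $e$th powers is injective on $A$, so $y^{-1}uz=u$. Equivalently, $gu$ commutes with $z$ in $\tilde J$.

End the round by replacing each generator $g$ with its $gu$. The new $J$ still maps onto $P$, and the new $A$ lies in $C_A(z)$. If $\gamma_t(P)$ acts nontrivially on $A$, then so does $z$ with probability at least $1/3$, in which case $|A|$ drops by a factor of at least $2$. After $O(\log n)$ rounds, $\gamma_t(P)$ acts trivially, and we move to the next stage. After stage $1$, all of $P$ acts trivially.
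\end{proof}

\subsection{The Verifier}

\begin{algorithm}[H]
\caption{Verifier for all groups}\label{alg:all}
\begin{algorithmic}[1]
\STATE Generate $K=H$ by $O(\log n)$ random elements. Put $s=1$ and $\Pi=\emptyset$.
\STATE\label{st:loop} While $K$ is not solvable, apply Lemma~\ref{lem:peel}, replace $K$ by $K_0$ and $s$ by $sj$, and add the returned prime, if any, to $\Pi$.
\STATE\label{st:div} Check that $s\mid n$, and that $x^n=1$ for every generator $x$ of every term of the derived series of $K$.
\STATE\label{st:cmp} For each prime $p\mid n$ outside $\Pi$, check that $|K|_p$ and $(n/s)_p$ $T$-agree, using Lemmas~\ref{lem:sylow} and~\ref{lem:size}.
\STATE Accept if and only if all checks pass.
\end{algorithmic}
\end{algorithm}

After step~\ref{st:loop} we have
\begin{equation}\label{eq:inv}
s\mid m,\qquad s\ge T^{2|\Pi|},\qquad (m/s)_p=|K|_p\ \text{ for every prime }p\notin\Pi.
\end{equation}
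Let $Q\ge3T$ bound the number of operations.

\medskip\noindent\textbf{Completeness:}
If $m=n$, then by~\eqref{eq:inv} every condition being checked is true.

\medskip\noindent\textbf{Soundness:}
Suppose that $0<|m-n|\le n/Q$ and that all the conditions are true. A prime dividing $|K|$ divides the order of an abelian factor $K^{(i)}/K^{(i+1)}$, and hence the order of one of the generators of $K^{(i)}$. By step~\ref{st:div}, it divides $n$. So by~\eqref{eq:inv} and step~\ref{st:cmp}, the numbers $(m/s)_p$ and $(n/s)_p$ $T$-agree for every prime $p\notin\Pi$.

By Lemma~\ref{lem:tau}, there are two primes $p$ with $m_p\ne n_p$. Each of them either lies in $\Pi$ or satisfies $\gcd(m/s,n/s)_p>T^2$. Since $s\ge T^{2|\Pi|}$, we get
\[
T^4\le s\cdot\gcd(m/s,n/s)=\gcd(m,n)\le|m-n|\le n/Q<T^4,
\]
a contradiction.

\medskip\noindent\textbf{Complexity:}
There are $O(\log n)$ iterations in step~\ref{st:loop} and $O(\log n)$ primes in step~\ref{st:cmp}. Each costs time $\tilde O(T)$, so we may take $Q=\tilde O(n^{1/5})$. Theorem~\ref{thm:all} follows from Theorem~\ref{thm:red}.

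\section{Testing Subclasses of Abelian Groups}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By~\cite[Theorem~1.2]{B26b}, the isomorphism type of an abelian group on $[n]$ can be computed with probability at least $2/3$ using $\tilde O(n^{1/4})$ queries and time. This algorithm can be run on a black-box group of order $n$ by revealing a uniformly random labelling as needed. A new element receives a random unused label. A new label receives a random unlabelled element, which costs $O(1)$ samples in expectation.

Our verifier runs Algorithm~\ref{alg:ab} with $T=n^{1/5}$. If that accepts, it computes the type of $H$ and decides whether the type belongs to $\cG$. We repeat the randomized parts a constant number of times to reduce the error, and stop them at their resource bounds. This is a $Q$-verifier for $\cG$ with $Q=\tilde O(n^{1/4})$, so Theorem~\ref{thm:red} applies.
\end{proof}

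\section{Lower Bounds}\label{sec:lb}

We use the following result of Ivanyos, Le Gall and Yoshida~\cite[Corollary~1]{ILY}.

\begin{lemma}\label{lem:ily}
Let $X,Y$ be groups with $|X|\le|Y|$, where $X$ is not isomorphic to a subgroup of $Y$. Then every injection $f:X\to Y$ violates $f(xy)=f(x)f(y)$ on at least $\frac29|X|^2$ pairs.
\end{lemma}

Let $E$ be a group of order $m$, and let $\lambda:E\to[\max(m,n)]$ be an injection. Define the \emph{induced table} on $[n]$ by $x*y=\lambda(\lambda^{-1}(x)\lambda^{-1}(y))$ when this is defined and lies in $[n]$, and by $x*y=1$ otherwise.

\begin{lemma}\label{lem:far}
If $0<|m-n|\le n/100$, then the induced table is $1/10$-far from all groups.
\end{lemma}
\begin{proof}
Suppose that it differs from a group $\Gamma$ on $[n]$ in fewer than $n^2/10$ entries. If $m<n$, then $\lambda:E\to\Gamma$ fails to be multiplicative on fewer than $n^2/10<\frac29m^2$ pairs. If $m>n$, then $\lambda^{-1}:\Gamma\to E$ fails on fewer than $n^2/10+n(m-n)<\frac29n^2$ pairs. Neither of $m,n$ divides the other, so both cases contradict Lemma~\ref{lem:ily}.
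\end{proof}

The next proof compares the real oracle with a symbolic one, as in~\cite{Shoup,LY,B26b}.

\begin{theorem}\label{thm:lbtau}
Let $\cG$ be any class of groups that contains all abelian groups. For $n\ge2$ and $n^{-2}\le\epsilon\le1/10$, every tester for $\cG$ makes $\Omega(\tau(n)+1/\epsilon)$ queries.
\end{theorem}
\begin{proof}
Let the tester make at most $q$ queries. In the table of $\ZZ_n$, replace a random set of $\lceil\epsilon n^2\rceil$ nonzero entries by $0$. Every symbol occurs exactly $n$ times in a group table, so the result is $\epsilon$-far from all groups. A run on $\ZZ_n$ queries one of the chosen entries with probability at most $q\lceil\epsilon n^2\rceil/(n^2-n)\le4\epsilon q$. Hence $q\ge1/(12\epsilon)$.

Now let $\tau=\tau(n)$ be attained at $m$. We may assume that $\tau\ge100$ and $q\le\tau$. For $k\in\{n,m\}$, let $E_k$ be the abelian group of order $k$ and squarefree exponent. Let $\mathcal D_k$ be the distribution of its induced table on $[n]$, for uniformly random $\lambda$. The tables from $\mathcal D_n$ are abelian groups. Those from $\mathcal D_m$ are $\epsilon$-far from $\cG$, by Lemma~\ref{lem:far}.

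Let $\Pi$ be the set of primes with $n_p\ne m_p$, and let $R$ be their product. Write $E_k=C\times F_k$, where $F_k$ is the $\Pi$-part. The group $C$ is the same for both values of $k$.

The symbolic oracle assigns to labels \emph{formal values} in $C\times\ZZ_R^{2q}$. When an unassigned label is used as an operand, it receives the value $(c,e_j)$, where $c\in C$ is uniform and $e_j$ is the next unused unit vector. To answer a query, the oracle adds the values of the operands. If the sum already has a label, it returns that label. Otherwise it assigns the sum to a uniform unassigned label in $[n]$ and returns it. This process does not depend on $k$, and it assigns at most $3q$ labels.

Choose independent uniform $\xi_j\in F_k$, and evaluate formal values in $E_k$ by $e_j\mapsto\xi_j$. The symbolic run is independent of the $\xi_j$. Two distinct formal values either differ in $C$, or differ in some coefficient modulo some $p\in\Pi$. Their evaluations therefore coincide with probability at most $\max_{p\in\Pi}1/k_p\le\tau^{-2}$. So a collision occurs among the assigned values with probability $O(q^2/\tau^2)$.

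We couple the symbolic run with a run on $\mathcal D_k$ by revealing $\lambda$ gradually. A new operand that lies in the image of $\lambda$ has a uniform unrevealed preimage. We take this preimage to be $(c,\xi_j)$, and resample only if there is a collision. An unrevealed group element has a uniform unused label. When that label lies in $[n]$, we take it to be the symbolic oracle's answer. The two runs then agree unless there is a collision, a new operand lies outside the image of $\lambda$, or a new answer lies outside $[n]$. Each time a label is assigned, the last two events have probability at most $|m-n|/(n-3q)=O(1/\tau)$.

The acceptance probabilities on $\mathcal D_n$ and $\mathcal D_m$ thus differ by $O(q^2/\tau^2+q/\tau)$. They must differ by at least $1/3$, so $q=\Omega(\tau)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:each}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
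By Zhang's theorem~\cite{Zhang}, there are a constant $B$ and infinitely many pairs of primes $p<q\le p+B$. Take $n=p^2q^3$ and $m=p^3q^2$. Then
\[
\tau(n)\ge\min\left\{\frac{q}{q-p},\,p,\,q\right\}\ge\frac pB=\Omega(n^{1/5}),
\]
and Theorem~\ref{thm:lbtau} applies.
\end{proof}

Finally, we show that the size must be supplied. In the PS-model with unknown size, a tester can only draw uniform elements and multiply elements that it has seen.

\begin{theorem}\label{thm:ps}
Let $\epsilon\le1/10$ and $n\ge100$. In the PS-model with unknown size, a tester for abelian groups, or for all groups, must draw $\Omega(n)$ samples on $\ZZ_n$.
\end{theorem}
\begin{proof}
Add one element to $\ZZ_n$ and take the induced table on $n+1$ elements. By Lemma~\ref{lem:far}, it is $1/10$-far from all groups. Runs on the two inputs can be coupled to agree until the added element is sampled. If the tester draws at most $q$ samples on $\ZZ_n$, it therefore accepts the larger table with probability at least $2/3-q/(n+1)$. Hence $q\ge(n+1)/3$.
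\end{proof}

\end{document}
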